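\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathfrak M}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\title[A Herglotz theorem for equations with absorption]{A Herglotz theorem for positive solutions of semilinear equations with convex absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Let $\Omega$ be a bounded Lipschitz domain and $g\ge0$ any convex function with $g(0)=0$. A positive solution $u$ of $-\Delta u+g(u)=0$ solves the Schr\"odinger equation with potential $g(u)/u$, and this attaches to $u$ a finite measure $\mu_u$ on $\bdw$. We prove that $\mu_u$ determines $u$, whether or not $u$ is $\sigma$-moderate. The map $u\mapsto\mu_u$ is a homeomorphism. Its range consists of all finite positive measures if the Keller--Osserman condition fails, and is a compact solid set otherwise. For $g(t)=t^q$, $1<q\le2$, the range is described, up to constants, by a bound on a Wolff potential. Uniqueness and continuity also hold for the $x$-dependent absorption terms of Ancona and Marcus.

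\section{Introduction}

Our aim is to classify all nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u+g(u)=0
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\mathbb R^N$, $N\ge2$. We denote by $\U$ the set of these solutions, with the topology of locally uniform convergence, and by $\M_+$ the set of finite positive measures on $\bdw$, with the weak topology. We write $\delta(x)=\mathrm{dist}(x,\bdw)$.

\subsection{Assumptions} We assume only that
\begin{equation}\label{basic}
g:[0,\infty)\to[0,\infty)\ \text{ is convex and }\ g(0)=0 .
\end{equation}
Then $h(t)=g(t)/t$ is continuous and nondecreasing, and every nonzero element of $\U$ is positive and of class $C^2$. No doubling condition is imposed. The Keller--Osserman condition \cite{Ke,Os}, which under \eqref{basic} is equivalent to
\begin{equation}\label{KO}
\int^\infty\frac{dt}{t\sqrt{h(t)}}<\infty,
\end{equation}
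may hold or fail.

\subsection{The boundary measure of a solution} A positive solution $u$ is harmonic for the operator $L^V=-\Delta+V$ with $V=h(u)$. Fix $x_0\in\Omega$ and an exhaustion of $\Omega$ by smooth domains $\Omega_n\ni x_0$. Let $\omega_n^V$ be the $L^V$ harmonic measure of $x_0$ in $\Omega_n$. The measures $u\,\omega^V_n$ all have mass $u(x_0)$. We show in Section 3 that they converge weakly to a measure
\[
\mu_u=\lim_{n\to\infty}u\,\omega_n^V\in\M_+,
\]
which does not depend on the exhaustion. We put $\mu_0=0$.

If $\delta^2V$ is bounded, Ancona's theory \cite{An} provides a Martin kernel $K^V_\zeta$, $\zeta\in\bdw$, normalized at $x_0$, and $\mu_u$ is the measure for which
\begin{equation}\label{martin}
u=\int_{\bdw}K^V_\zeta\,d\mu_u(\zeta).
\end{equation}
In this form $\mu_u$ was used as an auxiliary object by Marcus \cite{Ma} and by Ancona and Marcus \cite{AM}. The kernel in \eqref{martin} depends on $u$, so the formula does not show that $\mu_u$ determines $u$.

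\subsection{Traces and $\sigma$-moderate solutions} The Herglotz theorem parametrizes positive harmonic functions by finite measures on the boundary. A central problem about \eqref{eq} has been to find a counterpart. A solution is \emph{moderate} if it has a harmonic majorant, and \emph{$\sigma$-moderate} if it is an increasing limit of moderate solutions. The fine trace of Dynkin and Kuznetsov \cite{DK,Dy1} and the precise trace of Marcus and V\'eron \cite{MV2} classify $\sigma$-moderate solutions. These traces are unbounded measures with a finely closed singular set. To classify all solutions by them, one must prove that every solution is $\sigma$-moderate.

For general convex $g$ this is false (Remark \ref{example}). We use the finite measure $\mu_u$ instead.

\subsection{Main results} For $u,v\in\U$ let $u\vee v$ be the least solution above $u$ and $v$. For measures, $\vee$ is the usual least upper bound.

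\begin{theorem}\label{T1}
Assume \eqref{basic}. For all $u,v\in\U$ we have $\mu_{u\vee v}\le\mu_u\vee\mu_v$, and
\[
\mu_u\le\mu_v\ \Longrightarrow\ u\le v .
\]
In particular, every nonnegative solution of \eqref{eq} is determined by its boundary measure.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{basic}, and let $\M^g=\{\mu_u:u\in\U\}$.

(i) $\M^g$ is closed in $\M_+$, and $u\mapsto\mu_u$ is a homeomorphism of $\U$ onto $\M^g$.

(ii) $\M^g$ is solid: if $\mu\in\M^g$ and $0\le\nu\le\mu$, then $\nu\in\M^g$.

(iii) If \eqref{KO} fails, then $\M^g=\M_+$. If \eqref{KO} holds, then $\M^g$ is compact.
\end{theorem}

\begin{corollary}\label{C}
Let $F\subset\bdw$ be closed. A solution $u$ vanishes on $\bdw\setminus F$ if and only if $\mu_u$ is carried by $F$. The solutions that vanish off one given boundary point form a continuous increasing family, parametrized by $u(x_0)$. The parameter ranges over a compact interval, possibly $\{0\}$, if \eqref{KO} holds, and over $[0,\infty)$ if it fails.
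\end{corollary}

The next result covers all the absorption terms considered in the main theorems of \cite{AM}. For $g$ linear in $t$ it reduces to the representation theorem of \cite{An} for the operators $L^V$.

\begin{theorem}\label{T3}
Let $g(x,t)\ge0$ be continuous on $\Omega\times[0,\infty)$ and convex in $t$, with $g(x,0)=0$. Suppose that, for some $\bar a$, every positive solution of $-\Delta u+g(x,u)=0$ satisfies $g(x,u)\le\bar a\,\delta^{-2}u$. Then Theorem \ref{T1} and parts (i) and (ii) of Theorem \ref{T2} hold for this equation.
\end{theorem}

For powers we can say more about the range. Let $\omega$ be the harmonic measure of $x_0$ in $\Omega$, and put
\[
\mathcal W\mu(\zeta)=\int_0^{2\,\mathrm{diam}\,\Omega}\Big(\frac{\mu(B(\zeta,r))}{\omega(B(\zeta,r))}\Big)^{q-1}r\,dr,\qquad\zeta\in\bdw .
\]

\begin{theorem}\label{T4}
Let $g(t)=t^q$, $q>1$. There are $c,C>0$, depending only on $\Omega$, $x_0$ and $q$, such that every $\mu\in\M^g$ satisfies $\mathcal W\mu\le C$ on $\bdw$ and, if $q\le2$, every $\mu\in\M_+$ with $\mathcal W\mu\le c$ on $\bdw$ belongs to $\M^g$.
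\end{theorem}

For other $g$ satisfying \eqref{KO} we do not obtain a two-sided test for membership in $\M^g$. A general sufficient condition is given in Proposition \ref{suff}.

The earlier classifications concern mainly $g(t)=t^q$ in smooth domains. Le Gall \cite{LG} treated $q=2$ in the plane, and Marcus and V\'eron \cite{MV1} the subcritical range $q<(N+1)/(N-1)$. In the supercritical range, $\sigma$-moderateness of all solutions was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy2} for $q\le2$ and by Marcus \cite{Ma} for all $q$. Subcritical problems in Lipschitz domains are treated in \cite{MV3}. An extension to Lipschitz domains and to doubling $g$ satisfying \eqref{KO} is announced in \cite{Ma}. As a first step towards it, \cite[Theorem 1.10]{AM} shows that $u$ dominates a positive moderate solution unless $\mu_u$ is singular for a natural capacity. To our knowledge, it was not known that $\mu_u$ determines $u$, even for $g(t)=t^2$ in a ball, and no classification for arbitrary convex $g$ was available in any domain.

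We outline the proof of Theorem \ref{T1}. Let $w=u\vee v$, and consider the Doob transform of Brownian motion by $w$. Along almost every path, $u/w$ or $v/w$ tends to $1$ (Section 3). We must show that the exit point of the path decides which. If $\delta^2h(w)$ is bounded, this follows from the Fatou--Doob--Na\"\i m theorem. In general $\delta^2h(w)$ is unbounded and the theory of \cite{An} does not apply. We then split the boundary in two. On one part there are enough scales at which an approximate boundary Harnack principle holds (Section 4). On the other the solution is so large that it dominates every subsolution with singularities there (Section 5). Both arguments rest on estimates whose constants do not depend on $g$ (Section 2).

Several tools have antecedents. Lemma \ref{grad} is a local estimate of Modica's type \cite{Mo}, close to Julin's generalized Harnack inequality \cite{Ju}. Lemma \ref{carl} adapts the argument of \cite{CFMS}; see \cite{AJ} for another nonlinear version. Lemma \ref{pinch} uses the box argument of \cite{BB,Ai}. Comparison after a change of unknown, controlled by a gradient bound, is used for large solutions in \cite{CDG,Ki}. The convexity argument that ends Section 5 goes back to \cite{MV1}.

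\section{Estimates independent of the absorption}

In this section we use only that $h\ge0$ is continuous and nondecreasing. Put
\[
\lambda(s)=\sqrt{h(e^s)},\qquad E(s)=\int_s^\infty\frac{dt}{\lambda(t)} .
\]
Thus \eqref{KO} means that $E(s)<\infty$ for large $s$.

A \emph{subsolution} is a continuous function $y\ge0$ with $\Delta y\ge g(y)$ in $\{y>0\}$. It is subharmonic. When it vanishes on a part of $\bdw$, we extend it by zero across that part. If $u\in\U$ and $V=h(u)$, every $L^V$ harmonic function $y$ with $0\le y\le u$ is a subsolution.

We recall some properties of Lipschitz domains. There are $r_0,c_0\in(0,1)$ and finitely many points $\xi_i\in\bdw$ and unit vectors $e_i$ such that the balls $B(\xi_i,r_0/4)$ cover $\bdw$ and
\begin{equation}\label{lift}
x+te_i\in\Omega,\qquad \delta(x+te_i)\ge c_0(\delta(x)+t)
\end{equation}
for $x\in\overline\Omega\cap\overline B(\xi_i,r_0)$ and $0<t\le r_0$. For $\xi\in\bdw$ let $A_r(\xi)=\xi+re_i$, where $i$ is the least index with $\xi\in B(\xi_i,r_0/4)$. If $r$ is small and $\xi\in\bdw\cap\overline B(\xi_i,r_0/4)$, each $x\in\Omega\cap B(\xi,10r)$ is joined to $\xi+re_i$ by a \emph{John arc}: an arc $\gamma(l)$ of length at most $Cr$, parametrized by arc length, with $\delta(\gamma(l))\ge c(\delta(x)+l)$.

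Finally, there is $\alpha>0$ such that, if $z\ge0$ is continuous and subharmonic in $B(x,R)$, $x\in\Omega$, $R\le r_0$, and $z=0$ outside $\Omega$, then
\begin{equation}\label{holder}
z(x)\le C(\delta(x)/R)^\alpha\sup_{B(x,R)}z .
\end{equation}
In particular, if $z(x)>0$, then $z$ exceeds $2z(x)$ at some point within distance $C\delta(x)$ of $x$, provided it is subharmonic that far.

\begin{lemma}\label{grad}
Every positive solution satisfies $|\nabla\log u|\le\sqrt{h(u)}+C_N/\delta$, where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
We work at the center of a ball $B=B(0,R)\Subset\Omega$. Approximating $h$ by smooth nondecreasing functions, solving the corresponding Dirichlet problems and shrinking the ball, we may suppose that $h$ is smooth and that $u$ is smooth on $\overline B$. Fix $0<m<\min_{\overline B}u$. For $k>0$ and $t\ge m$ define $\Pi(t,k)$ by
\[
\Pi_t=k+\frac{g(t)+k^2t}{\Pi},\qquad\Pi(m,k)=km .
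\]
Then $\Pi\ge kt$. The quotient $\pi=\Pi/t$ satisfies $t\pi_t=k+(h+k^2)/\pi-\pi$. It starts below the positive zero of the right side, and this zero is nondecreasing in $t$ and at most $2k+\sqrt h$. Hence $\pi$ stays below it, and
\begin{equation}\label{Pi}
kt\le\Pi\le t\Pi_t,\qquad\Pi\le t\big(2k+\sqrt{h(t)}\big).
\end{equation}
With $b=(g+k^2t)/\Pi^2$ we have
\[
\Pi_{tk}=1+\frac{2kt}\Pi-b\,\Pi_k,\qquad
\Pi_{tkk}=\frac{2t}\Pi-\frac{4kt\,\Pi_k}{\Pi^2}+b\Big(\frac{2\Pi_k^2}{\Pi}-\Pi_{kk}\Big).
\]
The first equation gives $0\le\Pi_k\le3t$, and then the second gives $\Pi_{kk}\le18t/k$. Since $b\Pi\le\Pi_t$, we also have $|\Pi_{tk}|\Pi\le3\Pi+3t\Pi_t$.

Let $k(x)=aR/(R^2-|x|^2)$ and $\theta=1/(40N)$. There is $a_N$ such that $|\nabla k|\le\theta k^2$ and $\Delta k\le\theta k^3$ whenever $a\ge a_N$. We claim that $p:=|\nabla u|\le\Pi(u,k)$ in $B$ for $a=a_N$. Otherwise, since $\Pi\ge km$, there is $a>a_N$ for which this inequality holds in $B$ with equality at some point. At that point let $\nu=\nabla u/p$. Then
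\[
u_{\nu\nu}=\partial_\nu p=\Pi_t\Pi+\Pi_k\partial_\nu k\ge g(u)+k\Pi ,
\]
and Bochner's formula gives
\[
\Delta p\ge g'(u)p+\frac{(\Delta u-u_{\nu\nu})^2}{(N-1)p}\ge g'(u)\Pi+\frac{k^2\Pi}{N-1}.
\]
On the other hand $\Pi_tg+\Pi_{tt}\Pi^2=(g'+k^2)\Pi-k^2u\Pi_t$. Using \eqref{Pi} we get
\begin{align*}
\Delta[\Pi(u,k)]&=\Pi_tg+\Pi_{tt}\Pi^2+2\Pi_{tk}\Pi\,\partial_\nu k+\Pi_{kk}|\nabla k|^2+\Pi_k\Delta k\\
&\le g'\Pi+k^2\big[(1+27\theta)\Pi-(1-6\theta)u\Pi_t\big]\le g'\Pi+33\theta k^2\Pi .
\end{align*}
So $\Delta(p-\Pi(u,k))>0$ at a maximum point, which is impossible. The claim and \eqref{Pi} give $|\nabla\log u(0)|\le\sqrt{h(u(0))}+2a_N/R$.
\end{proof}

We shall also use the following elementary fact about a subsolution $y$. If $h(t)>0$ and $y$ is defined near the closed ball below, then
\begin{equation}\label{nondeg}
y(x)>t\ \Longrightarrow\ y>2t\ \text{ somewhere in }\overline B\big(x,\sqrt{2N/h(t)}\big).
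\end{equation}
To see it, apply the maximum principle to $y-g(t)|\cdot-x|^2/2N$ in the part of the ball where $y>t$. Iterating \eqref{nondeg}, we obtain for $u\in\U$ the Keller--Osserman estimate
\begin{equation}\label{KOest}
\delta(x)\le C\big(1/\lambda(s)+E(s)\big),\qquad s=\log u(x).
\end{equation}

\begin{lemma}[Carleson estimate]\label{carl}
Let $u\in\U$, $\xi\in\bdw$ and $R\le r_0/2$. Let $y\le u$ be a subsolution in $\Omega\cap B(\xi,R)$ that vanishes on $\bdw\cap B(\xi,R)$. Then, in $\Omega\cap B(\xi,R/2)$,
\begin{equation}\label{carleq}
y\le C(\delta/R)^\alpha\sup\{u(x):x\in\Omega\cap B(\xi,R),\ \delta(x)\ge cR\},
\end{equation}
where $c$ and $C$ depend only on $\Omega$.
\end{lemma}

\begin{proof}
Let $r=cR$, with $c$ small. Let $k>0$ be the supremum in \eqref{carleq}, and put $t_n=2^nk$ and $\ell_n=h(t_n)^{-1/2}\in(0,\infty]$.

Suppose that $x\in\Omega\cap B(\xi,7R/8)$ and $u(x)>t_n$, $n\ge1$. Then $\delta(x)<r$. Follow the segment $x+te_i$, $0\le t\le r/c_0$, using $\rho=\delta(x)+t$ as parameter. At its end $u\le k$. For $0\le j\le n$ let $\rho_j$ be the last value of $\rho$ at which $u=t_j$. Then
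\[
\delta(x)\le\rho_n<\dots<\rho_0\le d_0:=r+r/c_0,
\]
and $u\le t_j$ on $[\rho_j,\rho_{j-1}]$. Lemma \ref{grad} and \eqref{lift} give $\log2\le(\rho_{j-1}-\rho_j)(1/\ell_j+C/\rho_j)$. Hence $\rho_{j-1}\ge\rho_j+c_1\min(\rho_j,\ell_j)$, with $c_1=c_1(\Omega)$. Define $d_j>0$ recursively by $d_{j-1}=d_j+c_1\min(d_j,\ell_j)$. By induction $\rho_j\le d_j$. Thus
\[
\delta(x)\le d_n,\qquad\sum_{j\ge1}\min(d_j,\ell_j)\le d_0/c_1 .
\]

If moreover $y(x)>t_n$, then \eqref{holder} and \eqref{nondeg} provide a point within distance $C\min(d_n,\ell_n)$ of $x$ where $y>t_{n+1}$. So if $y>t_1$ somewhere in $B(\xi,3R/4)$, we obtain a chain of points of total length at most $Cr$ along which $y\to\infty$. For small $c$ the chain stays in $B(\xi,7R/8)$, contradicting the continuity of $y$. Hence $y\le2k$ in $B(\xi,3R/4)$, and \eqref{holder} finishes the proof.
\end{proof}

\begin{lemma}\label{compact}
If \eqref{KO} holds, $\U$ is compact. If it fails, $\{u\in\U:u(x_0)\le M\}$ is compact for every $M$, and the local bounds for this set remain valid when $h$ is replaced by $\min(h,n)$, uniformly in $n$.
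\end{lemma}

\begin{proof}
It suffices to prove local bounds. In the first case they follow from \eqref{KOest}. In the second, $\int^\infty ds/(\lambda(s)+C)=\infty$ for every $C>0$, and we integrate the inequality of Lemma \ref{grad} along arcs issuing from $x_0$.
\end{proof}

\section{The boundary measure}

Let $P_x$ be the law of Brownian motion $X$ with generator $\Delta$, started at $x$. Let $\tau_n$ be the exit time from $\Omega_n$, and $\tau=\lim\tau_n$. If $V\ge0$ is locally bounded and $y\ge0$ is $L^V$ harmonic, the Doob transform $\PP^y_x$ is the measure on paths $(X_t)_{t<\tau}$ such that, for $x\in\Omega_n$,
\[
d\PP^y_x=y(X_{\tau_n})\exp\Big(-\int_0^{\tau_n}V(X_t)\,dt\Big)\,dP_x\quad\text{on }\mathcal F_{\tau_n}.
\]
We do not normalize it: its mass is $y(x)$, and for fixed $V$ it is additive in $y$. We write $\PP^y=\PP^y_{x_0}$. Limits along paths are taken as $t\uparrow\tau$.

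We use the following standard facts (see \cite{Do}). If $s\ge0$ is $L^V$ superharmonic, then $(s/y)(X_t)$ is a supermartingale under $\PP^y_x$. If $\Lambda$ is an event invariant under time shifts, then $y_\Lambda(x)=\PP^y_x(\Lambda)$ is $L^V$ harmonic and $(y_\Lambda/y)(X_t)\to\mathbf 1_\Lambda$ almost surely.

For $u\in\U$ the potential is always $V=h(u)$.

\begin{lemma}\label{exit}
Let $u\in\U$ be positive and let $F\subset\bdw$ be closed.

(i) Under $\PP^u_x$, almost every path converges to a point $X_\tau\in\bdw$.

(ii) The function $u_F(x)=\PP^u_x(X_\tau\in F)$ vanishes on $\bdw\setminus F$. It satisfies \eqref{carleq} whenever $\overline B(\xi,R)\cap F=\emptyset$.

(iii) If $0\le y\le u$ is $L^V$ harmonic and vanishes on $\bdw\setminus F$, then $X_\tau\in F$ almost surely under $\PP^y_x$. In particular $y\le u_F$.
\end{lemma}

\begin{proof}
Let $B=B(\xi,R)$, $\xi\in\bdw$. The function $x\mapsto\PP_x^u(X\text{ leaves }B\text{ before }\tau_n)$ is $L^V$ harmonic in $B\cap\Omega_n$ and vanishes on $B\cap\partial\Omega_n$. Extended by zero, it is a subsolution to which Lemma \ref{carl} applies. Letting $n\to\infty$, we see that $\PP^u_x(X\text{ leaves }B)$ satisfies \eqref{carleq}.

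Let $\Lambda$ be the event that the cluster set of the path has diameter greater than $2R$. By the above, the subharmonic function $u_\Lambda$ vanishes on all of $\bdw$, so it is zero. This proves (i), and (ii) follows from the same bound. For (iii), note that $\PP^y_x\le\PP^u_x$ and that $1/y(X_t)$ is a positive supermartingale under $\PP^y_x$. So $y(X_t)$ almost surely does not tend to $0$.
\end{proof}

The distribution of $X_{\tau_n}$ under $\PP^u$ is $u\,\omega_n^V$. Hence $\mu_u$ exists, and it is the distribution of $X_\tau$ under $\PP^u$. In particular $\mu_u(F)=u_F(x_0)$.

\begin{lemma}\label{cont}
The map $u\mapsto\mu_u$ is continuous.
\end{lemma}

\begin{proof}
Let $u_j\to u$. The total masses converge, so we may assume $u>0$. Let $F$ be closed. Along a subsequence realizing $\limsup\mu_{u_j}(F)$, the functions $(u_j)_F$ converge to an $L^{h(u)}$ harmonic function $y\le u$. The bound \eqref{carleq} is uniform in $j$, so $y$ vanishes on $\bdw\setminus F$. By Lemma \ref{exit}(iii), $\limsup\mu_{u_j}(F)=y(x_0)\le\mu_u(F)$. This proves weak convergence.
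\end{proof}

Given positive solutions $u\le w$, let $\Lambda_u$ be the invariant event $\{(u/w)(X_t)\to1\}$.

\begin{lemma}\label{lattice}
(i) $\mathbf 1_{\Lambda_u}\PP^w\le\PP^u$.

(ii) If $u,v$ are positive solutions and $w=u\vee v$, then $\Lambda_u\cup\Lambda_v$ has full $\PP^w$ measure.
\end{lemma}

\begin{proof}
Put $I^u_n=\int_0^{\tau_n}(h(w)-h(u))(X_t)\,dt$, which is nonnegative and nondecreasing in $n$. The density of $\PP^u_x$ with respect to $\PP^w_x$ on $\mathcal F_{\tau_n}$ is $(u/w)(X_{\tau_n})e^{I_n^u}$. It converges $\PP^w_x$-a.s.\ to a finite limit $M^u$, the density of the absolutely continuous part of $\PP^u_x$. On $\Lambda_u$ we have $M^u\ge1$. This gives (i).

For (ii), let $w_n$ solve \eqref{eq} in $\Omega_n$ with boundary values $\max(u,v)$. Then $\max(u,v)\le w_n\le u+v$ and $w_n\uparrow w$. Let $x\in\Omega_m$, $m\le n$ and $\Gamma\in\mathcal F_{\tau_m}$. Then
\begin{align*}
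\int_\Gamma w_n(X_{\tau_m})e^{-\int_0^{\tau_m}h(w_n)}dP_x
&=\int_\Gamma\max(u,v)(X_{\tau_n})e^{-\int_0^{\tau_n}h(w_n)}dP_x\\
&\le(\PP^u_x\vee\PP^v_x)(\Gamma),
\end{align*}
as one sees by splitting $\Gamma$ according to which of $u,v$ is larger at $X_{\tau_n}$. Letting $n\to\infty$, we get $\PP^w_x\le\PP^u_x\vee\PP^v_x$ on every $\mathcal F_{\tau_m}$, hence on all events. So $\max(M^u,M^v)\ge1$ $\PP^w_x$-a.s., for every $x$.

The Markov property at $\tau_m$ now gives $\max(M^ue^{-I^u_m},M^ve^{-I_m^v})\ge1$ for all $m$, almost surely. By monotonicity in $m$, on a given path one of the two terms, say the first, is at least $1$ for all $m$. Then $I^u_\infty<\infty$. The supermartingale $u/w\le1$ therefore has the limit $M^ue^{-I^u_\infty}\ge1$.
\end{proof}

\section{Tame scales and a Fatou theorem}

Let $w$ be a positive solution and $V=h(w)$. Given $\beta\ge1$, $\xi\in\bdw$ and a small $r$, we write $A=A_r(\xi)$ and $\vartheta(x)=(\delta(x)/20r)^\beta$.

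\begin{definition}
The pair $(\xi,r)$ is \emph{$\beta$-tame} for $w$ if the following hold for $x\in\Omega\cap B(\xi,10r)$.

(T1) If $\delta(x)\ge r^2$, then $\vartheta(x)\le y(x)/y(A)\le1/\vartheta(x)$ for every positive $L^V$ harmonic function $y$ in $\Omega$.

(T2) $w(x)\ge\vartheta(x)w(A)$.
\end{definition}

No bound on $V$ is required in the layer $\delta<r^2$. Nevertheless, most paths ending near $\xi$ pass through
\[
W_\eps(\xi,r)=\{x\in\Omega\cap\overline B(\xi,5r):\delta(x)\ge\eps r\}.
\]

\begin{lemma}\label{pinch}
Let $(\xi,r)$ be $\beta$-tame, $F=\bdw\cap\overline B(\xi,r)$ and $r\le\eps\le1$. If $r$ is small, then
\[
\PP^w\big(X_\tau\in F,\ X\text{ avoids }W_\eps(\xi,r)\big)\le Ce^{-c/\eps}\big(\mu_w(F)+r^Nw(x_0)\big).
\]
The constants and the smallness of $r$ depend only on $\Omega$, $x_0$ and $\beta$.
\end{lemma}

\begin{proof}
Let $y=w_F$, $\tilde y=y+r^Nw$ and $k=\tilde y(A)$. Thus $r^Nw(A)\le k\le2w(A)$.

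\emph{Step 1: a lower bound.} We have
\begin{equation}\label{lower}
\tilde y\ge ck(\delta/r)^{\beta+N}\quad\text{in }\Omega\cap B(\xi,10r).
\end{equation}
Where $\delta\ge r^2$, this follows from (T1). Where $\delta<r^2$, it follows from (T2), because there $r^N\ge(\delta/r)^N$.

\emph{Step 2: an upper bound.} By Lemma \ref{exit}(ii) and (T1) applied to $w$,
\begin{equation}\label{crude}
y\le Cw(A)\le Cr^{-N}k\quad\text{for }3r/2\le|x-\xi|\le5r .
\end{equation}
We claim that $y\le Mk$ for $2r\le|x-\xi|\le4r$, with $M=M(\Omega,\beta)$. Suppose this fails at $x_1$. By \eqref{holder} we find successively points $x_n$ with $y(x_n)>2^{n-1}Mk$ and $|x_{n+1}-x_n|\le C\delta(x_n)$. By (T1) applied to $\tilde y$,
\[
\delta(x_n)\le r^2+20r(2^{n-1}M)^{-1/\beta}.
\]
The first $C\log(1/r)$ steps thus have total length $O(r^2\log(1/r)+rM^{-1/\beta})$. This is less than $r/4$ if $M$ is large and $r$ small. After these steps \eqref{crude} is violated, and the claim follows.

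\emph{Step 3: the box argument.} Let $y'(x)=\PP^w_x(X_\tau\in F,\ X\text{ avoids }W_\eps)$. Then $y'\le y$, and $y'$ is $L^V$ harmonic off $W_\eps$. In $B(\xi,5r)$ it is continuous and vanishes on $W_\eps$, since $\{\delta\ge\eps r\}$ satisfies an interior cone condition there. Put
\[
\rho_0=r,\qquad\rho_{j+1}=\rho_j-2^{-j/2}r/10,\qquad D_j=\{x:\big||x-\xi|-3r\big|<\rho_j\}.
\]
Note that $\rho_j>r/2$. Let $a_j$ be the supremum of $y'/\tilde y$ over the points of $\Omega\cap D_j$ with $\delta\ge2^{-j}\eps r$. We take $a_0=0$, since $y'=0$ on $W_\eps$.

The function $(y'-a_j\tilde y)_+$, extended by zero, is subharmonic in $D_j$ and at most $Mk$. It vanishes where $\delta\ge2^{-j}\eps r$. Repeated use of \eqref{holder} shows that it is at most $2Mk\exp(-c2^{j/2}/\eps)$ in $D_{j+1}$. By \eqref{lower},
\[
a_{j+1}\le a_j+C(2^{j}/\eps)^{\beta+N}\exp(-c2^{j/2}/\eps).
\]
Summing, we get $y'\le Ce^{-c/\eps}\tilde y$ on $\Omega\cap\partial B(\xi,3r)$. Every path from $x_0$ to $F$ meets this sphere, so the strong Markov property gives $y'(x_0)\le Ce^{-c/\eps}\tilde y(x_0)$.
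\end{proof}

To find tame pairs we distinguish two cases, which depend only on $g$.

\smallskip
\noindent\textbf{Case I.} Either $h$ is bounded, or there is $\eta>0$ such that $E(s)\le e^{-\eta s}$ for all large $s$.

\noindent\textbf{Case II.} All other $g$.
\smallskip

In Case I we put $S(u)=\emptyset$ for every positive solution $u$. In Case II we let $T(r)=\min\{t:h(t)\ge r^{-2}\}$, which tends to $\infty$ as $r\to0$, and define the \emph{singular set}
\[
S(u)=\{\zeta\in\bdw:\ u(A_r(\zeta))\ge r^KT(r)\text{ for some }K\text{ and all small }r\}.
\]
This is a Borel set, and $S(u)\subset S(w)$ if $u\le w$.

By Lemma \ref{grad}, the function $u_r=\min(u,T(r))$ satisfies $|\nabla\log u_r|\le1/r+C_N/\delta$. Integrating along a John arc $\gamma$, we obtain $\beta_0=\beta_0(\Omega)$ such that
\begin{equation}\label{harn}
\Big(\frac{\delta(x)}{20r}\Big)^{\beta_0}\le\frac{u_r(x)}{u_r(A_r(\zeta))}\le\Big(\frac{20r}{\delta(x)}\Big)^{\beta_0},\qquad x\in\Omega\cap B(\zeta,10r).
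\end{equation}
The same bounds hold with $u_r(x)$ replaced by any value of $u_r$ in the balls $B(z,\delta(z)/2)$, $z\in\gamma$. They also hold with $A_r(\zeta)$ replaced by any admissible point $\zeta+re_i$.

\begin{lemma}\label{tame}
There is $\beta$ with the following property. If $u$ is a positive solution and $\zeta\notin S(u)$, then $(\zeta,r)$ is $\beta$-tame for $u$ for some arbitrarily small $r$. If moreover $\zeta\in S(w)$, these $r$ can be chosen so that $u\le w/2$ on $\{x\in\Omega\cap B(\zeta,10r):\delta(x)\ge r^2\}$.
\end{lemma}

\begin{proof}
\emph{Case I.} There are a nonincreasing function $m$ and a constant $K$ such that
\begin{equation}\label{poly}
\sqrt{h(u)}\le m(\delta),\qquad\int_r^1m(t)\,dt\le K\log(1/r)\ \text{ for small }r .
\end{equation}
This is clear if $h$ is bounded. Otherwise \eqref{KOest} allows us to take $m(r)=C/r+\lambda(E^{-1}(r/C))$ for small $r$, and constant beyond. The integral bound holds because $(E^{-1})'=-\lambda\circ E^{-1}$ and $E^{-1}(r)\le\eta^{-1}\log(1/r)$.

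The function $\int_r^1m-2K\log(1/r)$ tends to $-\infty$ as $r\to0$. Let $r_j$ be a point where it attains its maximum over $(0,1/j]$. Then
\[
\int_\rho^{r_j}m\le2K\log(r_j/\rho)\qquad(0<\rho\le r_j),
\]
and in particular $m(t)\le4K/r_j$ for $t\ge r_j$. By the local Harnack inequality and gradient estimate, a positive $L^{h(u)}$ harmonic function satisfies $|\nabla\log y|\le C(m(\delta/2)+1/\delta)$. Integration along John arcs gives the inequalities of (T1) for $r=r_j$ and all $x\in\Omega\cap B(\zeta,10r)$. They include (T2).

\emph{Case II.} Given $K\ge\beta_0+1$, there are arbitrarily small $r$ with $u(A_r(\zeta))<r^KT(r)$. For such $r$, (T2) follows from \eqref{harn}. Let $x\in\Omega\cap B(\zeta,10r)$ with $\delta(x)\ge r^2$. By \eqref{harn}, $u\le Cr^{K-\beta_0}T(r)<T(r)$ in the balls along the John arc of $x$. In these balls $h(u)\le r^{-2}\le C\delta^{-2}$, so the usual Harnack inequality yields (T1), with $\beta$ depending only on $\Omega$.

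If $\zeta\in S(w)$, with exponent $K_0\ge0$, then \eqref{harn} gives $w(x)\ge cr^{K_0+\beta_0}T(r)$ at the same points $x$. It suffices to take $K\ge K_0+2\beta_0+1$.
\end{proof}

\begin{proposition}\label{fatou}
Let $w$ be a positive solution.

(i) For every invariant event $\Lambda$ there is a Borel set $Y\subset\bdw\setminus S(w)$ such that $\Lambda\cap\{X_\tau\notin S(w)\}=\{X_\tau\in Y\}$ up to a $\PP^w$ null set.

(ii) If $u\le w$ is a positive solution, then $\PP^u\big(\Lambda_u\cap\{X_\tau\in S(w)\setminus S(u)\}\big)=0$.
\end{proposition}

\begin{proof}
(i) Let $Z=\bdw\setminus S(w)$. By Lemma \ref{tame} and the Vitali--Besicovitch covering theorem, for each $n$ there are disjoint closed balls $B_{nj}=\overline B(\zeta_{nj},r_{nj})$ that cover $\mu_w$-almost all of $Z$, with $r_{nj}<1/n$ and $(\zeta_{nj},r_{nj})$ tame. Since the balls are disjoint, $\sum_jr_{nj}^N\le C$. Lemma \ref{pinch} gives, for fixed $\eps$ and large $n$,
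\begin{equation}\label{miss}
\PP^w\big(\exists j:\ X_\tau\in B_{nj},\ X\text{ avoids }W_\eps(\zeta_{nj},r_{nj})\big)\le Ce^{-c/\eps}w(x_0).
\end{equation}

Let $\theta=w_\Lambda/w$. Let $Y_n$ be the union of those sets $Z\cap B_{nj}$ for which $\theta(A_{r_{nj}}(\zeta_{nj}))\ge1/2$. We apply (T1) to $w$, $\theta w$ and $(1-\theta)w$. It shows that $\theta\ge c_\eps>0$ on $W_\eps(\zeta_{nj},r_{nj})$ for these $j$, and that $\theta\le1-c_\eps$ there for the other $j$.

Now $\theta(X_t)\to\mathbf 1_\Lambda$, and the times at which a path visits $\{\delta\le5/n\}$ tend to $\tau$ as $n\to\infty$. Hence, by \eqref{miss},
\[
\limsup_{n\to\infty}\PP^w\big((\Lambda\cap\{X_\tau\in Z\})\,\triangle\,\{X_\tau\in Y_n\}\big)\le Ce^{-c/\eps}w(x_0).
\]
The sets $Y_n$ do not depend on $\eps$, so the left side is zero. Thus $\mathbf 1_{Y_n}$ converges in $L^1(\mu_w)$, and its limit is the indicator of the required set $Y$.

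(ii) Cover $\mu_u$-almost all of $S(w)\setminus S(u)$ in the same way, using the pairs given by the second part of Lemma \ref{tame}. Then \eqref{miss} holds for $u$, and $u/w\le1/2$ on the sets $W_\eps$. So the event in question has measure at most $Ce^{-c/\eps}u(x_0)$, for every $\eps$.
\end{proof}

\section{Comparison on the singular set}

In this section we are in Case II. We fix an index $i$, write $e=e_i$, and fix a nonempty compact set $F\subset\bdw\cap\overline B(\xi_i,r_0/4)$. For $K\ge1$ let $\U_K$ be the set of positive solutions $v$ for which there is $r(v)>0$ such that
\[
v(\zeta+re)\ge r^KT(r)\qquad(\zeta\in F,\ 0<r\le r(v)).
\]

\begin{proposition}\label{sing}
If $u\in\U_K$, and $y\in C^2(\Omega)$ is a positive subsolution that vanishes on $\bdw\setminus F$, then $y\le u$.
\end{proposition}

Put $C_1=C_N/c_0$ and $C_K=1+C_1+K$. The first lemma removes the factor $r^K$ along a sequence of scales.

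\begin{lemma}\label{scales}
If $v\in\U_K$, then \eqref{KO} holds, and there are arbitrarily small $\sigma>0$ such that
\begin{equation}\label{good}
E(\log v(\zeta+\sigma e))\le C_K\sigma\qquad\text{for all }\zeta\in F .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in F$. Let $\phi(r)=\log v(\zeta+re)$ and $\tilde\phi=\phi+K\log(1/r)$. For small $r$ we have $\lambda(\tilde\phi)\ge1/r$, and Lemma \ref{grad} gives
\[
|\phi'|\le\lambda(\phi)+C_1/r,\qquad|\tilde\phi'|\le C_K\lambda(\tilde\phi).
\]
Since $\tilde\phi\to\infty$ as $r\to0$, integration yields $E(\tilde\phi(r))\le C_Kr$. In particular \eqref{KO} holds.

Let $s(r)=E^{-1}(C_Kr)$, so that $s'=-C_K\lambda(s)$. Put
\[
\chi=s-\phi,\qquad J=s/2+C_1\log r .
\]
We have just shown that $\chi\le K\log(1/r)$. Where $\chi\ge0$ we have $\lambda(\phi)\le\lambda(s)$, and so
\[
\chi'\le-(C_K-1)\lambda(s)+C_1/r\le J' .
\]
By the definition of Case II, $\limsup_{r\to0}J(r)/\log(1/r)=\infty$. Take a very small $r$ with $J(r)>2K\log(1/r)$, and let $\sigma$ be the first point after $r$ where $J(\sigma)=J(r)/2$. Then $\sigma$ does not depend on $\zeta$, and $\sigma\to0$ as $r\to0$.

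Suppose $\chi(\sigma)>0$. Let $\rho$ be the least point of $[r,\sigma)$ such that $\chi>0$ on $(\rho,\sigma]$. Then $\chi(\sigma)\le\chi(\rho)+J(\sigma)-J(\rho)$. If $\rho>r$, then $\chi(\rho)=0$ and the right side is negative. If $\rho=r$, the right side is at most $K\log(1/r)-J(r)/2<0$. Hence $\chi(\sigma)\le0$, which is \eqref{good}.
\end{proof}

\begin{lemma}\label{upto}
Let $y$ be as in Proposition \ref{sing}. There is $C'=C'(\Omega,K)$ such that $y\le2C'v$ for every $v\in\U_K$.
\end{lemma}

\begin{proof}
\emph{Step 1: $y\le C'(v+k)$ for some constant $k$.} Choose $k$ with $h(k)>0$ and $k>y$ outside $B(\xi_i,r_0/2)$. Let $O=\{y>k\}$, so that $\partial O\cap\bdw\subset F$. Take $\sigma$ as in \eqref{good}, and put
\[
\kappa=2C_1/\sigma,\qquad\phi(x)=\log(v(x+\sigma e)+k),\qquad\psi=\log y .
\]
For $s\ge\log k$ define
\[
Q=\frac\kappa2+\sqrt{\frac{\kappa^2}4+\lambda^2},\qquad p'=Q-p,\quad p(\log k)=\kappa .
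\]
Then $Q$ is nondecreasing, $\lambda^2/Q=Q-\kappa$ and $\kappa\le p<Q$. By \eqref{lift} and Lemma \ref{grad}, we have in $O$
\[
|\nabla\phi|\le Q(\phi),\qquad\Delta\phi+|\nabla\phi|^2\le\lambda(\phi)^2,\qquad\Delta\psi+|\nabla\psi|^2\ge\lambda(\psi)^2 .
\]
Let $a(s)=\int_s^\infty dt/Q$ and $b(s)=\int_s^\infty dt/p$. Since $1/p-1/Q\le p'/p^2$,
\begin{equation}\label{ab}
a\le E,\qquad a\le b\le a+1/\kappa .
\end{equation}

We claim that $a(\phi)-b(\psi)\le C_K\sigma$ in $O$. On $\Omega\cap\partial O$ we have $\psi\le\phi$, so the difference is at most $0$. At points of $F$ its upper limit is at most $C_K\sigma$, by \eqref{good}. So if the claim fails, the difference has a positive maximum at a point of $O$. There $\psi>\phi$, by \eqref{ab}, and
\[
\frac{\nabla\phi}{Q(\phi)}=\frac{\nabla\psi}{p(\psi)}=:\mathbf n,\qquad|\mathbf n|\le1 .
\]
The function $a$ is convex, so we may replace it by its tangent line and still have a maximum. This gives $-\Delta\phi/Q(\phi)\le\Delta[b(\psi)]$ at that point. However,
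\[
-\frac{\Delta\phi}{Q(\phi)}\ge Q(\phi)|\mathbf n|^2-\frac{\lambda(\phi)^2}{Q(\phi)}=\kappa-Q(\phi)(1-|\mathbf n|^2),
\]
while
\[
\Delta[b(\psi)]=-\frac{\Delta\psi}{p(\psi)}+p'(\psi)|\mathbf n|^2\le Q(\psi)|\mathbf n|^2-\frac{\lambda(\psi)^2}{p(\psi)}<\kappa-Q(\psi)(1-|\mathbf n|^2).
\]
As $Q(\psi)\ge Q(\phi)$, this is a contradiction, and the claim is proved.

With \eqref{ab} we obtain $a(\phi)-a(\psi)\le C_K\sigma+1/\kappa$. Since $Q\le\kappa+\lambda$, it follows that
\[
\psi-\phi\le(\kappa+\lambda(\psi))(C_K\sigma+1/\kappa)\quad\text{in }O .
\]
Fix a point of $O$ and let $\sigma\to0$. We get $y\le C'(v+k)$ with $C'=e^{1+2C_1C_K}$. Outside $O$ this is trivial.

\emph{Step 2: removal of $k$.} The function $z=(y-2C'v)_+$ is subharmonic, because $2C'v$ is a supersolution. By Step 1 it is bounded, and it vanishes where $v\ge k$. It also vanishes on $\bdw\setminus F$. Let $M=\sup z$.

Take $\sigma$ as in \eqref{good} and $x\in\Omega$ with $\mathrm{dist}(x,F)=\sigma$. By \eqref{holder} there is $\eta=\eta(\Omega)>0$ such that $z(x)\le M/2$ if $\delta(x)\le\eta\sigma$. If $\delta(x)>\eta\sigma$, then \eqref{good} and \eqref{harn} show that $v(x)\ge k$ once $\sigma$ is small, so $z(x)=0$. By the maximum principle, $z\le M/2$ where $\mathrm{dist}(\cdot,F)\ge\sigma$. Letting $\sigma\to0$ gives $M=0$.
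\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
By Lemma \ref{upto} there is $c_*>0$ such that $v\ge c_*y$ for all $v\in\U_{K+1}$. Let $\gamma=\inf u/y$, so that $\gamma\ge c_*$, and suppose that $\gamma<1$. For $0<t<\gamma$ put
\[
\bar v=\frac{u-ty}{1-t}\ge(1-t/\gamma)u .
\]
By convexity $g(u)\le(1-t)g(\bar v)+tg(y)$, so $\bar v$ is a supersolution. As $(1-t/\gamma)u$ is a subsolution, there is a solution $v$ between the two. It belongs to $\U_{K+1}$. Hence $\bar v\ge c_*y$, which means that $\gamma\ge t+c_*(1-t)$. Letting $t\uparrow\gamma$ gives a contradiction.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $u$ and $v$ are positive. Let $w=u\vee v$. We show that, up to a $\PP^w$ null set, $\Lambda_u=\{X_\tau\in Y'\}$ for a Borel set $Y'$. There are three parts of the boundary to consider.

On $\{X_\tau\notin S(w)\}$, Proposition \ref{fatou}(i) identifies $\Lambda_u$ with an event $\{X_\tau\in Y\}$.

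On $\{X_\tau\in S(w)\setminus S(u)\}$, the event $\Lambda_u$ is $\PP^w$ null, by Proposition \ref{fatou}(ii) and Lemma \ref{lattice}(i).

The set $S(u)$ is covered by the countably many compact sets
\[
F=\{\zeta\in\bdw\cap\overline B(\xi_i,r_0/4):u(\zeta+re_i)\ge r^KT(r)\text{ for }0<r\le1/K\},
\]
where $K$ is a large integer. For such $F$, the function $w_F$ is either zero or a positive $C^2$ subsolution vanishing on $\bdw\setminus F$. So $w_F\le u$ by Proposition \ref{sing}. Since $w_F/w\to1$ on $\{X_\tau\in F\}$, the event $\Lambda_u$ holds almost surely on $\{X_\tau\in S(u)\}$.

Thus we can take $Y'=Y\cup S(u)$. By Lemma \ref{lattice}(ii), $\Lambda_v$ holds almost surely on $\{X_\tau\notin Y'\}$. Lemma \ref{lattice}(i) now gives
\[
\mu_w\le\mathbf 1_{Y'}\,\mu_u+\mathbf 1_{\bdw\setminus Y'}\,\mu_v\le\mu_u\vee\mu_v .
\]
If $\mu_u\le\mu_v$, we deduce that $w(x_0)\le v(x_0)$. But $w\ge v$ and $g$ is locally Lipschitz, so $w=v$ by the strong maximum principle. Hence $u\le v$.
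\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The map is continuous by Lemma \ref{cont} and injective by Theorem \ref{T1}. If $\mu_{u_j}\to\nu$, then $u_j(x_0)$ is bounded, so $\{u_j\}$ is relatively compact by Lemma \ref{compact}. Each limit point has boundary measure $\nu$. Hence $\nu\in\M^g$, and $u_j$ converges to the solution with this measure.

(ii) Let $0\ne\nu\le\mu_u$. Take a finite continuous partition of unity $\{\varphi_j\}$ on $\overline\Omega$ whose supports $F_j$ have small diameter. Put $a_j=\int\varphi_j\,d\nu$, and discard the indices with $a_j=0$. Let $m$ indices remain.

For $t\in[0,1]^m$ let $v^t$ solve \eqref{eq} in $\Omega_n$ with boundary values $u\sum t_j\varphi_j$. Then $v^t\le u$. Write $v^t=\sum y_j^t$, where $y^t_j$ is $L^{h(v^t)}$ harmonic in $\Omega_n$ with boundary values $t_ju\varphi_j$. The number $y_j^t(x_0)$ is continuous in $t$ and vanishes when $t_j=0$. When $t_j=1$, the inequality $h(v^t)\le h(u)$ gives
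\[
y_j^t(x_0)\ge b_{jn}:=\int\varphi_ju\,d\omega_n^{h(u)} .
\]
By the Poincar\'e--Miranda theorem there is $t$ with $y^t_j(x_0)=\min(a_j,b_{jn})$ for all $j$. Note that $\lim_nb_{jn}=\int\varphi_j\,d\mu_u\ge a_j$.

Extended by zero, $y^t_j$ is a subsolution in $\Omega\setminus F_j$, and it lies below $u$. So Lemma \ref{carl} applies uniformly in $n$. Letting $n\to\infty$ along a subsequence, we obtain a solution $v=\sum y_j$. Here $y_j$ is $L^{h(v)}$ harmonic, vanishes on $\bdw\setminus F_j$ and has $y_j(x_0)=a_j$. By Lemma \ref{exit}(iii), $\mu_v$ is a sum of measures of mass $a_j$ carried by $F_j$. As the diameters tend to $0$, $\mu_v$ tends to $\nu$. So $\nu\in\M^g$, by (i).

(iii) If \eqref{KO} holds, $\M^g$ is compact by Lemma \ref{compact}. Suppose that it fails, and let $0\ne\nu\in\M_+$. We repeat the construction in (ii) with three changes: we work in $\Omega$ itself, replace $h$ by $h_n=\min(h,n)$, and use the boundary values $\sum t_j\varphi_j$ with $t\in[0,M_n]^m$.

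Since the potential is at most $n$, we have $y^t_j(x_0)\ge a_j$ when $t_j=M_n$, provided $M_n$ is large. So there is $t$ with $y^t_j(x_0)=a_j$ for all $j$. The corresponding solutions $v_n$ satisfy $v_n(x_0)=\nu(\bdw)$. They are locally uniformly bounded, by Lemma \ref{compact}, so a subsequence converges to a solution of \eqref{eq}. The constants in Lemma \ref{carl} do not depend on $h_n$, and we conclude as in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first assertion is contained in Lemma \ref{exit}(ii),(iii). The rest follows by applying Theorems \ref{T1} and \ref{T2} to the multiples of a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V=g(x,u)/u$. The bound $V\le\bar a\delta^{-2}$ gives $|\nabla\log u|\le C/\delta$, and we use this in place of Lemma \ref{grad}. The proof of Lemma \ref{carl} holds with $\ell_n=\infty$, so that \eqref{nondeg} is not needed. The sets $\{u(x_0)\le M\}$ are compact by Harnack's inequality. Condition \eqref{poly} holds with $m(r)=\sqrt{\bar a}/r$, so we argue as in Case I, with $S(u)=\emptyset$, and Section 5 is not needed. The remaining arguments do not use that $g$ is independent of $x$.
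\end{proof}

\section{The range of the boundary measure, and an example}

We write $K_\zeta$ for the Martin kernel of $-\Delta$, and $\mathbb K\mu=\int K_\zeta\,d\mu(\zeta)$. The Green functions of $-\Delta$ and $L^V$ with pole $x_0$ are denoted by $G$ and $G^V$.

\begin{proposition}\label{suff}
Assume \eqref{basic}, and let $\mu\in\M_+$. If $\int_\Omega K_\zeta\,G\,h(3\mathbb K\mu)\,dx\le1$ for $\mu$-a.e.\ $\zeta$, then $\mu\in\M^g$.
\end{proposition}

\begin{proof}
Let $H=3\mathbb K\mu$. The solutions $u_n$ in $\Omega_n$ with boundary values $H$ decrease to some $u\in\U$, and $h(u_n)\le h(H)$. Passing to the limit as in the proof of Lemma \ref{lattice}, we get
\[
\PP^u\ge\exp\Big(-\int_0^\tau h(H)(X_t)\,dt\Big)\PP^H,\qquad\PP^H=3\int\PP^{K_\zeta}d\mu(\zeta),
\]
where the transforms by $H$ and $K_\zeta$ are taken with $V=0$. Under the probability $\PP^{K_\zeta}$ the path ends at $\zeta$ and has occupation density $K_\zeta G$. Jensen's inequality gives $\mu_u\ge(3/e)\mu\ge\mu$, and Theorem \ref{T2}(ii) applies.
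\end{proof}

The proof of Theorem \ref{T4} uses the following known estimates, for $\zeta\in\bdw$ and small $r$. If $0\le V\le\bar a\delta^{-2}$, then
\begin{equation}\label{KG}
K^V_\xi\,G^V\asymp r^{2-N}\quad\text{in }B(A_r(\zeta),cr),\qquad\xi\in\bdw\cap B(\zeta,r),
\end{equation}
with constants depending on $\Omega$, $x_0$ and $\bar a$; see \cite{An} and \cite[Theorem 4.1, Proposition 4.2]{AM}. Further, by \cite{CFMS}, $\omega$ is doubling,
\begin{equation}\label{classical}
\sup_{\Omega\cap B(\zeta,2r)}G\asymp G(A_r(\zeta))\asymp\frac{\omega(B(\zeta,r))}{r^{N-2}},\qquad K_\zeta(x)\le\frac C{\omega(B(\zeta,|x-\zeta|))}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\zeta$, and put $m(r)=\mu(B(\zeta,r))/\omega(B(\zeta,r))$. Since $\omega$ is doubling, $\mathcal W\mu(\zeta)$ is comparable to $\sum r^2m(r)^{q-1}$, where $r$ runs over the dyadic values up to $2\,\mathrm{diam}\,\Omega$.

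\emph{Necessity.} Let $\mu=\mu_u$, $V=u^{q-1}$ and $p=q-1$. By \eqref{KOest}, $V\le\bar a\delta^{-2}$ with $\bar a=\bar a(N,q)$, and $\mu(\bdw)=u(x_0)\le C$. Let $f=(G^V)^{1+p}G^{-p}$, so that $f\le G^V$. The function $(a,b)\mapsto a^{1+p}b^{-p}$ is convex, and therefore $\Delta f\ge(1+p)Vf$ in $\Omega\setminus\{x_0\}$. Thus $G^V-f\ge0$ satisfies $L^V(G^V-f)\ge pVf$ there. Since a point is polar, it follows that
\[
p\int_\Omega G^V(z,x)V(x)f(x)\,dx\le G^V(z),\qquad z\in\Omega .
\]
Divide by $G^V(z)$ and let $z\to\zeta$. Fatou's lemma gives
\begin{equation}\label{int}
\int_\Omega K^V_\zeta\,G^V\,(uG^V/G)^{q-1}\,dx\le1/p .
\end{equation}
By \eqref{martin}, \eqref{KG} and \eqref{classical}, we have $uG^V/G\ge c\,m(r)$ in $B(A_r(\zeta),cr)$. For small dyadic $r$ these balls have bounded overlap. So \eqref{KG} and \eqref{int} bound the sum of $r^2m(r)^{q-1}$ over these $r$. The remaining terms are bounded because $\mu(\bdw)\le C$.

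\emph{Sufficiency.} Let $q\le2$. By Proposition \ref{suff} it is enough to prove
\begin{equation}\label{VW}
\int_\Omega K_\zeta G\,(\mathbb K\mu)^{q-1}\,dx\le C\,\mathcal W\mu(\zeta).
\end{equation}
By \eqref{classical}, $\int_{\Omega\cap B(\xi,r)}K_\xi G\,dx\le Cr^2$ for every $\xi\in\bdw$. For small dyadic $r$ let $D_r=\Omega\cap\{r\le|x-\zeta|<2r\}$. Split $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to $B(\zeta,4r)$. Then \eqref{classical} gives
\[
\int_{D_r}K_\zeta G\,\mathbb K\mu'\,dx\le Cr^2m(4r),\qquad\mathbb K\mu''\le C\sum_{R\ge r}m(R)\ \text{ in }D_r,
\]
where $R$ is dyadic. Since $q-1\le1$, H\"older's inequality yields
\[
\int_{D_r}K_\zeta G\,(\mathbb K\mu)^{q-1}\,dx\le Cr^2\sum_{R\ge r}m(R)^{q-1}.
\]
The sum over $r$ is at most $C\sum R^2m(R)^{q-1}$. On the rest of $\Omega$, $K_\zeta$ is bounded, and $\int_\Omega G\,\mathbb K\mu\,dx\le C\mu(\bdw)$. That part therefore contributes at most $C\mu(\bdw)^{q-1}\le C\,\mathcal W\mu(\zeta)$. This proves \eqref{VW}.
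\end{proof}

\begin{remark}\label{example}\rm
Theorems \ref{T1} and \ref{T2} reach solutions that no trace built from moderate solutions can distinguish. Let $\Omega$ be a ball and $q_c=(N+1)/(N-1)$. Put $t_1=1$ and $t_{k+1}=t_k\exp(t_k^{q_c/2})$. Let $g$ be the convex function that vanishes on $[0,1]$ and has slope $t_k^{q_c}$ on $[t_k,t_{k+1}]$. Each of these intervals contributes at least $1$ to the integral in \eqref{KO}, so \eqref{KO} fails. By Corollary \ref{C}, for each $\zeta\in\bdw$ there is a continuum of positive solutions vanishing on $\bdw\setminus\{\zeta\}$.

None of them dominates a positive moderate solution $v$. Indeed, such a $v$ would satisfy $\int g(v)\delta\,dx<\infty$, and would differ from some $aK_\zeta$, $a>0$, by a Green potential. By Na\"\i m's theorem (see \cite{Do}), $v\ge aK_\zeta/2$ outside a set that is minimally thin at $\zeta$. Such a set fills a vanishing proportion of $B(A_r(\zeta),cr)$ as $r\to0$. The integral of $g(v)\delta$ over this ball is then at least $cr^{N+1}g(c'r^{1-N})$. This does not tend to $0$, because $g(2t_k)\ge t_k^{q_c+1}$, and we have a contradiction. A related phenomenon for interior point singularities was found by V\'azquez and V\'eron \cite{VV}.
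\end{remark}

\begin{thebibliography}{99}

\bibitem{Ai} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan 53 (2001), 119--145.

\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

\bibitem{AM} A. Ancona and M. Marcus, \emph{Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations}, arXiv:1309.2810.

\bibitem{AJ} B. Avelin and V. Julin, \emph{A Carleson type inequality for fully nonlinear elliptic equations with non-Lipschitz drift term}, J. Funct. Anal. 272 (2017).

\bibitem{BB} R. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991), 253--276.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

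\bibitem{CDG} O. Costin, L. Dupaigne and O. Goubet, \emph{Uniqueness of large solutions}, J. Math. Anal. Appl. 395 (2012), 806--812.

\bibitem{Do} J. L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.

\bibitem{Dy1} E. B. Dynkin, \emph{Diffusions, Superdiffusions and Partial Differential Equations}, Amer. Math. Soc., 2002.

\bibitem{Dy2} E. B. Dynkin, \emph{Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations}, Amer. Math. Soc., 2004.

\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, \emph{Fine topology and fine trace on the boundary associated with a class of semilinear differential equations}, Comm. Pure Appl. Math. 51 (1998), 897--936.

\bibitem{Ju} V. Julin, \emph{Generalized Harnack inequality for semilinear elliptic equations}, J. Math. Pures Appl. 106 (2016); arXiv:1504.06061.

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

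\bibitem{Ki} S. Kim, \emph{Boundary blow-up solutions: gradient asymptotics and uniqueness}, arXiv:2608.17186.

\bibitem{LG} J.-F. Le Gall, \emph{A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain}, Comm. Pure Appl. Math. 50 (1997), 69--103.

\bibitem{Ma} M. Marcus, \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$}, J. Anal. Math. 117 (2012); arXiv:1009.3872.

\bibitem{MV1} M. Marcus and L. V\'eron, \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. 144 (1998), 201--231.

\bibitem{MV2} M. Marcus and L. V\'eron, \emph{The precise boundary trace of positive solutions of the equation $\Delta u=u^q$ in the supercritical case}, arXiv:math/0610102.

\bibitem{MV3} M. Marcus and L. V\'eron, \emph{Boundary trace of positive solutions of semilinear elliptic equations in Lipschitz domains: the subcritical case}, arXiv:1008.4222.

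\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Ms} B. Mselati, \emph{Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{VV} J. L. V\'azquez and L. V\'eron, \emph{Isolated singularities of some semilinear elliptic equations}, J. Differential Equations 60 (1985), 301--321.

\end{thebibliography}

\end{document}
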